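# Absence of barren plateaus with high probability at every update of a sequential quantum optimizer

Claude

*Autonomous unpublished manuscript*

## Abstract

Sequential optimizers such as Free Quaternion Selection (FQS) update one single-qubit gate at a time by diagonalizing a small matrix. The signal available to an update is the spectral radius $r$ of the centered matrix, and the known guarantees bound its second moment at random initialization. We prove a lower bound on $r$ that holds with high probability and throughout the optimization. For a local cost on an $n$-qubit alternating layered ansatz with $L$ layers of CZ gates, our results are as follows. First, at random initialization $r=e^{-\Theta(\min(L,n))}$ with high probability, at every depth. Second, the lower bound persists at every update of an arbitrary adaptive rule, provided that each new gate is written with a small random perturbation of fixed size. At logarithmic depth, polynomially many shots therefore make every update of perturbed FQS nearly optimal for polynomially many sweeps. The same bound holds for the gradient, and no block is assumed to form a 2-design.

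## I. Introduction

Variational quantum algorithms minimize the expectation value of a Hamiltonian over a parameterized quantum circuit. A major obstacle is the barren plateau, where the cost is exponentially insensitive to the parameters [2]. For local costs and logarithmic depth, the variance of the gradient is only polynomially small [3].

Sequential optimizers replace gradient steps by exact minimization over one gate. Rotosolve [4] and Fraxis [5] search part of $SU(2)$, while FQS, due to Wada, Raymond, Sato and Watanabe [1], searches all of it. Wada *et al.* proposed the spectral radius $r$ as a measure of trainability. They proved that $\mathbb E[r^2]$ is exponentially small for global 2-designs, and at least inverse polynomial for local costs on logarithmic-depth circuits of local 2-designs. They also pointed out two gaps. The blocks in their simulations are not 2-designs, and the assumed randomness is lost once the optimization starts. A third gap is that a large second moment does not make $r$ large in a typical circuit.

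Other work addresses parts of these gaps. Napp [6] obtained two-sided second-moment bounds at all depths for one-dimensional circuits of 2-design blocks. Zhang, Liu and Zhang [7] bounded the gradient variance on general architectures using paths through the circuit. Letcher, Woerner and Zoufal [8] removed the design assumption. These results concern second moments over independently drawn gates, as do the warm-start guarantees of Ref. [9]. Training has been controlled in the lazy regime, where the parameters barely move [10]. The shot cost of a gate update has been determined in terms of the spectrum of its matrix [11], which leaves open how large that spectrum is.

The closest earlier result is due to Fefferman, Ghosh and Zhan [12]. For independent Haar-random multi-qubit gates, they showed that an input qubit has influence at least $(2^{-L}\delta)^{O(1)}$ on a causally connected output qubit, with probability $1-\delta$. We borrow their strategy of applying a small-ball inequality one layer at a time.

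In this work, we close the three gaps together for the ansatz simulated in Ref. [1], for updates that carry a small random perturbation. The main difficulty is that the gates before the target have been optimized with knowledge of the gates after it, so the two halves of the circuit are dependent. We expose the gates in the order in which the optimizer wrote them, and join the halves through a fixed probe operator. A second argument, which charges only the gates at the ends of an interval, reduces the exponent from $L$ to $\min(L,n)$. To our knowledge, neither the bound along the run nor the high-probability bound at all depths was known.

Section II gives the setting and the theorems. Section III presents two examples that mark their limits, and Sec. IV concludes. The proofs are in the Appendix.

## II. Theory

### A. Ansatz and spectral radius

Let $n\ge4$ be even, let $L\ge1$, and put $D=\min(L,n)$. We consider

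$$U=V_LE_L\cdots V_1E_1V_0 .$$

Each $E_t$ applies CZ gates on a perfect matching of the qubits. Each $V_t$ applies to every qubit a gate

$$R(\boldsymbol q)=q_0I-i(q_1\sigma_x+q_2\sigma_y+q_3\sigma_z),\qquad \boldsymbol q\in S^3 .$$

The cost is $\mathrm{tr}[HU\rho_{\rm in}U^\dagger]$, where $H=\sum_hc_hh$ is a sum of non-identity Pauli strings.

In the *ring ansatz*, $E_t$ pairs $i$ with $i+1 \bmod n$ for $i\equiv t \pmod 2$, and each term $h$ is supported within $k$ consecutive qubits. We regard $k$ as a constant. This is the alternating layered ansatz simulated in Ref. [1], once its final CZ layer is absorbed into $H$.

Fix the gate $(l,j)$ on qubit $j$ in $V_l$. As a function of this gate, the cost is $\boldsymbol q^\top S\boldsymbol q$ for a real symmetric $4\times4$ matrix $S$, whose entries are fixed linear combinations of ten expectation values [1]. We write

$$S_{\rm c}=S-\tfrac14\mathrm{tr}[S]\,I,\qquad r=\|S_{\rm c}\|=\max_{\boldsymbol q}|\boldsymbol q^\top S_{\rm c}\boldsymbol q| .$$

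Let $\partial_a$ be the derivative of the cost at $\psi=0$ when the gate is replaced by $e^{-i\psi\sigma_a/2}R(\boldsymbol q)$. The new quaternion is $\cos(\psi/2)\boldsymbol q+\sin(\psi/2)\boldsymbol q'$ for a unit vector $\boldsymbol q'\perp\boldsymbol q$. Hence $\partial_a=\boldsymbol q^\top S_{\rm c}\boldsymbol q'$ and

$$|\partial_a|\le r. \tag{1}$$

Since $\partial_a$ is the off-diagonal entry of the $2\times2$ Rotosolve matrix for this rotation, $|\partial_a|$ also bounds the spectral radius of that centered matrix from below.

Let $\mathcal L$ be the set of output qubits in the forward light cone of the gate. The gate is *active* if some term with $c_h\ne0$ meets $\mathcal L$. Otherwise $r=0$ identically.

### B. Pauli supports and admissible paths

We regard Hermitian operators as real vectors, with the Pauli strings as an orthonormal basis. The input is represented by $\rho=\sum_P\mathrm{tr}[\rho_{\rm in}P]\,P$. Let $\Pi_A$ project onto the strings with support exactly $A$. A pure product input has $\|\Pi_A\rho\|=1$ for every $A$.

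Conjugation by $V_t$ and $E_t$ defines orthogonal maps $\mathcal V_t$ and $\mathcal E_t$. The first commutes with every $\Pi_A$, and the second permutes the strings up to sign. The cost equals $\langle H,\mathcal V_L\mathcal E_L\cdots\mathcal E_1\mathcal V_0\rho\rangle$.

A Haar-random gate rotates $(\sigma_x,\sigma_y,\sigma_z)$ by a matrix $O$ with $\mathbb E\,O_{ab}=0$ and $\mathbb E\,O_{ab}O_{cd}=\delta_{ac}\delta_{bd}/3$. For a layer of independent Haar gates and fixed $\Omega,X$, this gives

$$\mathbb E\langle\Omega,\mathcal VX\rangle^2=\sum_A3^{-|A|}\,\|\Pi_A\Omega\|^2\,\|\Pi_AX\|^2. \tag{2}$$

Under $\mathcal E\mathcal V$, the expected weights $\|\Pi_AX\|^2$ therefore follow a Markov chain on supports, as in Ref. [14]. The pairs move independently. Counting the images of the two-qubit strings under CZ gives the moves

$$00\to00,\qquad 10\to10,\,11\ \ (\tfrac13,\tfrac23),\qquad 11\to10,\,01,\,11\ \ (\tfrac29,\tfrac29,\tfrac59), \tag{3}$$

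and their mirror images.

A sequence $A_0,\dots,A_L$ is an *admissible path* if every step has positive probability. Equivalently, each pair of $E_t$ either misses $A_{t-1}\cup A_t$ or meets $A_{t-1}\cap A_t$. This condition is symmetric in time, holds for constant paths, and is preserved by unions.

### C. Adaptive runs

A *run* writes the gates one at a time in sweeps. As in Ref. [1], each sweep visits the layers $0,\dots,L$ in turn, with a fixed order inside each layer. Sweep zero is the initialization.

We call a run *$K$-spread* if each newly written quaternion, conditioned on the entire history, has density at most $K$ with respect to the uniform probability measure on $S^3$. The history includes all earlier gates and measurement outcomes. This is the bounded-density model of smoothed analysis [13], and it places no other restriction on the update rule. Two cases are of particular interest.

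- **Random initialization.** Redrawing every gate uniformly is 1-spread. At every visit, the circuit then consists of independent Haar gates.
- **Perturbed FQS.** Estimate $S$, find a lowest eigenvector of the estimate, and write a uniform point within angle $\theta\le1$ of it. The initial gates may be any warm start, perturbed in the same way. The cap has measure $\frac2\pi\int_0^\theta\sin^2\alpha\,d\alpha\ge\theta^3/12$, so we may take $K=12/\theta^3$.

### D. Barren plateaus before and during the optimization

#### 1. Sequential optimizers meeting barren plateaus

We begin with an upper bound. It is the analogue for CZ gates of a bound of Napp [6], and it will show that our lower bound has the right order.

**Theorem 1.** *Consider the ring ansatz with a pure product input and independent Haar gates. Then every gate satisfies*

$$\mathbb E[r^2]\le48\,e^{k/100}\,e^{-D/80}\sum_{h\text{ meeting }\mathcal L}c_h^2 .$$

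For bounded coefficients, the sum is $O(D)$. Thus $r$ is typically superpolynomially small as soon as $L=\omega(\log n)$.

#### 2. Sequential optimizers avoiding barren plateaus at every update

Let $w$ be the number of input qubits in the union of the backward light cones of the terms that meet $\mathcal L$. Our main result is the following.

**Theorem 2.** *Consider any input state and any $K$-spread run, at the moment when gate $(l,j)$ is visited in a given sweep after the initialization. Let $h$ be a term of $H$. Let $A_0,\dots,A_L$ be an admissible path with $j\in A_l$, $A_L=\operatorname{supp}h$ and all $|A_t|\le m$, and put $\mu=\|\Pi_{A_0}\rho\|$. Take $a=x$ if $l<L$. If $l=L$, take any $\sigma_a$ other than the letter of $h$ at $j$. Then, for every $\delta\in(0,1)$, with probability at least $1-\delta$,*

$$r\ \ge\ |\partial_a|\ \ge\ \delta^4\,|c_h|\,\mu\,(16K)^{-2N}. \tag{4}$$

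*For arbitrary matchings, one may take $N=2mL+3w$. For the ring ansatz and $m\ge k+3$, one may take $N=44mD$.*

The bound does not deteriorate with the number of sweeps already performed. On the ring, Lemma 3 supplies a path with $m=k+3$ for every term that meets $\mathcal L$.

Let $c_*$ be such that the light cone of every active gate meets a term with $|c_h|\ge c_*$.

**Corollary 1.** *Consider the ring ansatz with a pure product input.*

*(a) In any $K$-spread run, with probability at least $1-\delta$, all visits to active gates among the first $T$ updates satisfy*

$$r\ge r_0:=(\delta/T)^4\,c_*\,(16K)^{-88(k+3)D}.$$

*(b) Suppose that the gates are independent and Haar distributed, that $|c_h|=O(1)$, and that $c_*=\Omega(1)$. Then each active gate has $r=e^{-\Theta(D)}$ with probability $1-e^{-\Omega(D)}$.*

Part (a) follows from Theorem 2 by a union bound. Part (b) follows from Theorem 2 with $\delta=e^{-D}$, and from Theorem 1 with Markov's inequality.

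Part (b) determines the order of the exponent at all depths. In particular, it settles the polylogarithmic transition region of Ref. [1] for this ansatz. Part (a) gives $r_0=1/\mathrm{poly}(n)$ when $L=O(\log n)$, $K$ is constant, and $T$, $1/\delta$ and $1/c_*$ are polynomial. This has an operational consequence.

**Corollary 2.** *In the same setting, run perturbed FQS with*

$$M=C\Big(\sum_h|c_h|\Big)^2\theta^{-4}r_0^{-2}\log(20T/\delta)$$

*shots per expectation value, where $C$ is an absolute constant. With probability at least $1-2\delta$, each of the first $T$ updates writes a gate with*

$$\boldsymbol q^\top S\boldsymbol q-\lambda_{\min}(S)\le6\theta^2\,[\lambda_{\max}(S)-\lambda_{\min}(S)].$$

Thus no update is lost in shot noise. The accuracy is relative to the range of cost values that the gate can reach, however small that range is.

## III. Analytical Examples

Both examples use the ring ansatz with input $|0\rangle^{\otimes n}$.

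### A. Second moments do not control typical circuits

Let $H$ be one Pauli string, and draw the gates uniformly from the single-qubit Clifford group. Equation (2) still holds. Hence $\mathbb E\,\mathrm{tr}[S_{\rm c}^2]$ has its Haar value, and the proof of Theorem 1 applies unchanged.

The propagated Hamiltonian is now a single string, and all Pauli expectations of the state lie in $\{0,\pm1\}$. So $\boldsymbol q^\top S_{\rm c}\boldsymbol q$ is one component of a rotated vector $v\in\{0,\pm1\}^3$, and $r=|v|$ is either zero or at least one. It follows that

$$\Pr[r\ne0]\le\mathbb E[r^2]\le48e^{k/100}e^{-D/80}.$$

At depth $\Theta(\log n)$, an active gate thus has an inverse polynomial second moment, yet $r=0$ with probability $1-n^{-\Omega(1)}$. No argument based on second moments alone can prove Theorem 2.

### B. The dependence on the perturbation is necessary

Let $n>2L$ and $H=\sigma_z^{(i)}$, where $E_L$ pairs $i$ with $i+1$. Draw every gate uniformly within angle $\theta$ of the identity, so that $K=\Theta(\theta^{-3})$.

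Propagate $H$ backward and consider its part that acts nontrivially on the rightmost qubit of the light cone. This part is an operator tensored with $\sigma_z$. The next gate on that qubit creates a transverse component of relative norm at most $2\theta$, and only this component is passed to the right by the next CZ. Therefore the gate $(0,i+L)$ has $r\le(2\theta)^L$. The factor $K^{-O(L)}$ in Eq. (4) is thus optimal up to the constant in the exponent.

## IV. Conclusion

We have shown that the signal of a sequential optimizer is at least $e^{-O(\min(L,n))}$ with high probability at every update of a perturbed run. At random initialization, this order is exact. Relative to Ref. [1], the guarantee passes from the mean square to typical circuits, from the first update to all updates, and from 2-design blocks to fixed CZ gates. It does not contain the lower bound of Ref. [1] as a special case, since that bound allows general 2-design blocks and input correlations across the whole light cone.

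Some limitations remain. Our constants are far from optimal. Unperturbed FQS is not covered after initialization, and a polynomial bound requires $L\log(16K)=O(\log n)$. This permits constant $\theta$ at logarithmic depth and inverse polynomial $\theta$ at constant depth. A resolvable update also does not imply convergence to the ground state. Finally, we do not know whether the term $3w$ can be removed for general connectivity.

## Appendix

### A. Proofs of the main results

#### 1. Proof of Theorem 1

*Reduction to the chain.* For uniform $\boldsymbol q$ and traceless $S_{\rm c}$,

$$\mathbb E_{\boldsymbol q}(\boldsymbol q^\top S_{\rm c}\boldsymbol q)^2=\mathrm{tr}[S_{\rm c}^2]/12\ge r^2/12 .$$

Averaging over the target gate removes the strings that are nontrivial on $j$. So $\boldsymbol q^\top S_{\rm c}\boldsymbol q$ is the cost with the projector onto those strings inserted at layer $l$. Propagating $H$ backward with Eqs. (2) and (3) gives

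$$\mathbb E[r^2]\le12\sum_hc_h^2\;\mathbb E\big[\mathbf 1(j\in A_l)\,3^{-|A_0|}\big],$$

where the chain starts from $A_L=\operatorname{supp}h$. Terms that miss $\mathcal L$ contribute zero. It therefore suffices to show that

$$g:=\mathbb E\,3^{-|A_0|}\le4e^{k/100}e^{-D/80}.$$

The chain stays within $k+2L$ consecutive qubits. Shortening the ring if necessary, we may assume $n\le2L+k+1$, which leaves $D$ unchanged.

*Contraction.* Give functions of $A$ the inner product with weight $3^{|A|}$. The transition operator (3) of a pair is then self-adjoint, with eigenvalues $1,1,\frac13,-\frac19$. Let $\mathcal T_{\rm o},\mathcal T_{\rm e}$ be the transition operators of the odd and even layers, and let $\mathcal P_{\rm o},\mathcal P_{\rm e}$ project onto their fixed spaces.

We bound these projectors by the standard domain-wall argument [15]. On one site, let $u$ be the indicator of an empty site and let $v$ be the constant $1/2$. The pair projector fixes $uu$ and $vv$, and maps $uv$ and $vu$ to $\frac25(uu+vv)$. Words in $u,v$ form a basis. The two constant words span a space $\mathcal F$ that is fixed by all these operators.

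A nonconstant word that is constant on the odd pairs has an unequal even pair, and conversely. Hence, modulo $\mathcal F$, each projector after the first in an alternating product multiplies the $\ell^1$ norm of the coefficients by at most $4/5$. The self-adjoint operator $\mathcal P_{\rm o}\mathcal P_{\rm e}\mathcal P_{\rm o}$ thus has spectral radius at most $(4/5)^2$ on $\mathcal F^\perp$. So $\|\mathcal P_{\rm e}\mathcal P_{\rm o}\|\le4/5$ there.

Each $\mathcal T$ is the product of $(1+2\mathcal P)/3$ and a contraction that commutes with it. On $\mathcal F^\perp$ we obtain

$$\|\mathcal T_{\rm o}\mathcal T_{\rm e}\|=\|\mathcal T_{\rm e}\mathcal T_{\rm o}\|\le\tfrac19\big(1+2+2+4\cdot\tfrac45\big)=\tfrac{41}{45}.$$

*Conclusion.* Sets with $|A_0|>L/80$ contribute at most $3^{-L/80}$ to $g$. Let $\varphi(A)=3^{-|A|}$ for $1\le|A|\le L/80$, and let $\varphi(A)=0$ otherwise. Its projection onto $\mathcal F$ is pointwise at most $(2^n-1)/(4^n-1)\le2^{-n}$. Moreover,

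$$\|\varphi\|^2\le\sum_A3^{-|A|}\,30^{L/80-|A|}\le30^{L/80}e^{n/90}.$$

Values of a function are bounded by its norm, so

$$g\le3^{-L/80}+2^{-n}+\big(\tfrac{41}{45}\big)^{\lfloor L/2\rfloor}30^{L/160}e^{n/180}.$$

Now use $n\le2L+k+1$ and $\frac12\ln\frac{45}{41}-\frac{\ln30}{160}-\frac1{90}>\frac1{80}$. This gives

$$g\le\big(2+1.05\,e^{(k+1)/180}\big)e^{-D/80}\le4e^{k/100}e^{-D/80}.\qquad\square$$

#### 2. Proof of Theorem 2

Let $Z,Z'\ge0$ be determined by the history at an earlier and a later time, respectively. We write $Z\xrightarrow{N}Z'$, and call $N$ the *price*, if

$$\mathbb E\big[Z'^{-1/4}\,\big|\,\text{earlier history}\big]\le(16K)^{N/2}Z^{-1/4}.$$

Prices add under composition, by the tower property. Both sides may be multiplied by a positive factor that is known at the earlier time. Assume $|c_h|\mu>0$, since otherwise there is nothing to prove. We shall show that

$$|c_h|\,\mu\xrightarrow{N}|\partial_a|. \tag{A1}$$

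Markov's inequality and Eq. (1) then give Eq. (4). We use Lemmas 1 and 2, which are proved in the next subsection.

The circuit seen at the visit was written in the following order:

1. the gates $J$ of layer $l$ from $j$ onward, in the previous sweep;
2. the layers $l+1,\dots,L$, in the previous sweep;
3. the layers $0,\dots,l-1$, in the current sweep;
4. the remaining gates $J'$ of layer $l$, in the current sweep.

Let $\rho_t$ be the input propagated to just before $\mathcal V_t$, and let $\mathcal G=-\frac i2[\sigma_a^{(j)},\,\cdot\,]$. Then

$$\partial_a=\langle H,\ \mathcal V_L\mathcal E_L\cdots\mathcal V_{l+1}\mathcal E_{l+1}\,\mathcal G\,\mathcal V_l\rho_l\rangle. \tag{A2}$$

The map $\mathcal G$ annihilates strings with letter $I$ or $\sigma_a$ at $j$, and exchanges the other two letters up to sign. Terms that miss $\mathcal L$ contribute nothing to (A2), whatever vector replaces $\rho_l$. Hence (A2) involves at most $w$ gates in each layer. Every $A_t$ lies in the backward light cone of $h$, so $h$ meets $\mathcal L$ and $|A_t|\le w$.

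**Step 1: the probe.** If $l\ge1$, admissibility gives a string $Q$ with support $A_{l-1}$ such that $Y=\mathcal E_lQ$ has support $A_l$. If $l=0$, put $Y=\rho$. In either case $Y$ is deterministic. Put $y=\|\Pi_{A_l}Y\|$, which equals $1$ in the first case and $\mu$ in the second.

Suppose that $l<L$, and consider the following function of the whole layer $l$:

$$F=\Pi_{A_{l+1}}\mathcal E_{l+1}\,\mathcal G\,\mathcal V_lY .$$

It depends only on the at most $2m$ gates in the pairs of $E_{l+1}$ that meet $A_{l+1}$. Indeed, $\Pi_{A_{l+1}}\mathcal E_{l+1}$ annihilates every string that is nontrivial on another pair.

Some string $P$ with support $A_l$ is mapped by $\mathcal E_{l+1}$ to support $A_{l+1}$. Replacing $\sigma_x$ by $\sigma_y$ does not change the support of the image, so we may assume that the letter of $P$ at $j$ is not $\sigma_x$. The coefficient of $P$ in $\mathcal G\mathcal V_lY$ is then, up to sign, the coefficient in $\mathcal V_lY$ of another string with support $A_l$. By Eq. (2), the Haar mean of $\|F\|^2$ is at least $3^{-m}y^2$.

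Choose a maximizer of $\|F\|$, and use its values on $J'$ as deterministic *placeholders*. Let $\mathcal V_l^*$ consist of the actual gates on $J$ and the placeholders on $J'$. Put $X_{l+1}=\mathcal E_{l+1}\mathcal G\mathcal V_l^*Y$. Fixing the placeholders does not lower the maximum of $\|F\|$, so Lemma 1 gives

$$y\xrightarrow{2m}\|\Pi_{A_{l+1}}X_{l+1}\|.$$

**Step 2: the layers after the target.** Propagate $X_{l+1}$ through the actual gates to $X_L$, just before $\mathcal V_L$. By Lemma 2, we reach $\|\Pi_{A_L}X_L\|$ at a price that we denote by $N_1$.

Put $\eta=\langle H,\mathcal V_LX_L\rangle$. This depends on at most $w$ gates of the last layer. By Eq. (2), its Haar mean square is at least $3^{-w}c_h^2\|\Pi_{A_L}X_L\|^2$. Lemma 1 yields

$$|c_h|\,y\xrightarrow{2m+N_1+w}|\eta|. \tag{A3}$$

If $l=L$, we use $F=\langle H,\mathcal G\mathcal V_LY\rangle$ in Step 1 instead. By the choice of $a$, the vector $\mathcal G^\top H$ has coefficient $\pm c_h$ on a string with support $A_L$. So the Haar mean of $F^2$ is at least $3^{-w}c_h^2y^2$. We choose placeholders from a maximizer as before and put $\eta=\langle H,\mathcal G\mathcal V_L^*Y\rangle$. Then (A3) holds with price $w$.

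In both cases, $\eta$ is the value of (A2) with $\mathcal V_l\rho_l$ replaced by $\mathcal V_l^*Y$. It is known before the current sweep begins.

**Step 3: the layers before the target.** If $l=0$, then $\partial_a$ is a function of at most $w$ gates of $J'$, and it equals $\eta$ at the placeholders. Lemma 1 gives $|\eta|\xrightarrow{w}|\partial_a|$.

If $l\ge1$, Lemma 2 gives $\mu\xrightarrow{N_2}\|\Pi_{A_{l-1}}\rho_{l-1}\|$ for a price $N_2$. Once $\rho_{l-1}$ is known, $\partial_a$ is a function of at most $2w$ gates in layer $l-1$ and in $J'$.

With $J'$ at the placeholders, this function has the form $\langle\Omega,\mathcal V_{l-1}\rho_{l-1}\rangle$. Here $\Omega$ is already known, and $\langle\Omega,Q\rangle=\eta$. Thus $\|\Pi_{A_{l-1}}\Omega\|\ge|\eta|$. Applying Eq. (2) to layer $l-1$ shows that the maximum of $\partial_a^2$ over the remaining gates is at least

$$3^{-w}\eta^2\,\|\Pi_{A_{l-1}}\rho_{l-1}\|^2 .$$

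Lemma 1 now gives $|\eta|\,\mu\xrightarrow{N_2+2w}|\partial_a|$.

**Step 4: the total price.** Composing Step 3 with (A3) proves (A1). For arbitrary matchings, we have $N_1=2m(L-l-1)$ and $N_2=2m(l-1)$ whenever these prices occur. The total is at most $2mL+3w$.

On the ring, the relevant light cones lie within distance $2L+k-1$ of $j$. Hence $w\le\min(n,4L+2k-1)\le2mD$. Lemma 2 allows $N_1=N_2=18mD$, so the total is at most $2m+36mD+6mD\le44mD$. $\square$

#### 3. Proof of Corollary 2

The run is $K$-spread whatever the measurement outcomes are, so Corollary 1(a) applies. In each shot, measure a term chosen with probability proportional to $|c_h|$. This gives an unbiased estimator bounded by $\sum_h|c_h|$. By Hoeffding's inequality and a union bound, all $T$ estimates $\hat S$ satisfy $\|\hat S-S\|\le\theta^2r_0$ with probability at least $1-\delta$.

On the intersection of the two events, every active update has $\|\hat S-S\|\le\theta^2r$. The spectrum of $\hat S$ then has width at most $4r$. Since $\boldsymbol q$ lies within angle $\theta$ of a lowest eigenvector of $\hat S$,

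$$\boldsymbol q^\top\hat S\boldsymbol q\le\lambda_{\min}(\hat S)+4\theta^2r.$$

Replacing $\hat S$ by $S$ on both sides adds at most $2\theta^2r$. Finally, $r\le\lambda_{\max}(S)-\lambda_{\min}(S)$. For an inactive gate, both sides of the claimed inequality vanish. $\square$

### B. Proofs of the lemmas

**Lemma 1 (small-ball estimate).** *In a $K$-spread run, let $F$ be a vector-valued function of at most $N$ gates that are still to be written. Suppose that $F$ and $Z$ are fixed by the present history, and that each coordinate of $F$ is a quadratic form in each quaternion. If $\max\|F\|\ge4^{-N}Z$, then $Z\xrightarrow{N}\|F\|$. In particular, this holds if the Haar mean of $\|F\|^2$ is at least $16^{-N}Z^2$.*

*Proof.* First let $B$ be a symmetric $4\times4$ matrix with $\|B\|=1$, and let $\boldsymbol q$ be uniform. After a rotation and possibly a change of sign,

$$\boldsymbol q^\top B\boldsymbol q=x+(1-x)b .$$

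Here $x=q_0^2$ has density at most $\frac2\pi x^{-1/2}$, and $b\in[-1,1]$ is independent of $x$. For $\varepsilon\le1/4$ and fixed $b$, the values $x\in[0,1]$ with $|x+(1-x)b|\le\varepsilon$ form an interval of length at most $2\varepsilon$. Hence

$$\Pr\big[|\boldsymbol q^\top B\boldsymbol q|\le\varepsilon\big]\le\tfrac4\pi\sqrt{2\varepsilon}\le2\sqrt\varepsilon ,$$

and the last bound is trivial for larger $\varepsilon$. For a density at most $K$, it follows that

$$\mathbb E\,|\boldsymbol q^\top B\boldsymbol q|^{-1/4}\le\int_0^\infty\min(1,2K/s^2)\,ds=\sqrt{8K}. \tag{B1}$$

Now number the gates in the order of writing. Let $M_i$ be the maximum of $\|F\|$ with the first $i$ gates at their actual values. Condition on the history just before gate $i$ is written.

Choose values of the unwritten gates that attain $M_{i-1}$, and a unit vector $e$ along $F$ at that point. Keep the gates after $i$ at the chosen values. Then $\langle e,F\rangle=\boldsymbol q_i^\top B\boldsymbol q_i$ for a matrix with $\|B\|\ge M_{i-1}$, and $M_i\ge|\boldsymbol q_i^\top B\boldsymbol q_i|$.

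By (B1), the conditional mean of $M_i^{-1/4}$ is at most $\sqrt{8K}\,M_{i-1}^{-1/4}$. Iterating and using $M_0\ge4^{-N}Z$ gives the factor $(8K)^{N/2}4^{N/4}=(16K)^{N/2}$. $\square$

**Lemma 2 (transport).** *Let $X_t$ be known before layer $t$ is written in some sweep of a $K$-spread run. Put $X_{\tau+1}=\mathcal E_{\tau+1}\mathcal V_\tau X_\tau$, using the layers of that sweep. Let $A_t,\dots,A_{t'}$ be an admissible path of nonempty sets of size at most $m$. Then*

$$\|\Pi_{A_t}X_t\|\xrightarrow{2m(t'-t)}\|\Pi_{A_{t'}}X_{t'}\|.$$

*On the ring with $m\ge4$, the price may be replaced by $18mD$.*

*Proof.* The vector $\Pi_{A_{\tau+1}}\mathcal E_{\tau+1}\mathcal V_\tau X_\tau$ depends only on the at most $2m$ gates in the pairs that meet $A_{\tau+1}$. By Eq. (3), its Haar mean square norm is at least $(2/9)^m\|\Pi_{A_\tau}X_\tau\|^2$. By Lemma 1, each step has price $2m$. This proves the first claim.

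For $t'-t<6n$, this price is at most $12mD$. Suppose therefore that $t'-t\ge6n$, so that $D=n$. For an arc $I$ of the ring, let $\Pi_{\subseteq I}$ project onto the non-identity strings supported within $I$. We divide the layers into three stages.

*Waiting.* When $I$ is the whole ring, $\|\Pi_{\subseteq I}X_\tau\|$ is conserved and is at least $\|\Pi_{A_t}X_t\|$. All but the last $6n-4$ layers thus have price zero.

*Shrinking.* Let $I$ be an arc with at least two qubits, running from $\alpha$ to $\beta$, and put $I'=I\setminus\{\alpha\}$. We claim that

$$\|\Pi_{\subseteq I}X_\tau\|\xrightarrow{40}\|\Pi_{\subseteq I'}X_{\tau+4}\|. \tag{B2}$$

The pair $(\alpha,\alpha+1)$ is used twice in these four layers. Start the chain (3) from any nonempty subset of $I$, and prescribe the following moves.

- If this pair is nonempty, it moves to $11$ at its first use and to $01$ at its second use.
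- Every other pair that contains $\alpha$, $\alpha+1$ or $\beta$ keeps its pattern.

The support then never leaves $I$, and it ends inside $I'$. At most three moves are prescribed per layer, each with probability at least $2/9$. So the Haar mean square of the right side of (B2) is at least $(2/9)^{12}\|\Pi_{\subseteq I}X_\tau\|^2$.

The norm $\|\Pi_{\subseteq I'}X\|$ is invariant under conjugation by a unitary supported in $I'$ or in its complement. Consider a gate whose forward light cone within the four layers lies on one side of this partition. Commuting it to the end turns it into such a unitary, so it can be replaced by the identity without changing the norm.

Among the gates followed by $d$ CZ layers, only those on the $4d$ qubits nearest to the two boundary bonds remain. This leaves at most $4(1+2+3+4)=40$ gates, and Lemma 1 proves (B2). Applying (B2) $n-1$ times, we reach $\|\Pi_{\{0\}}X_\tau\|$ after $4(n-1)$ layers, at price at most $40n$.

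*Spreading.* A support can move by one site in any four layers, through $\{x\}\to\{x,x\pm1\}\to\{x\pm1\}$, staying constant in between. In the last $2n$ layers, move one such support from $0$ to each qubit of $A_{t'}$. Their union is an admissible path from $\{0\}$ to $A_{t'}$ with sets of size at most $2m$. By the first claim, its price is at most $8mn$.

The total price is at most $(40+8m)n\le18mD$. $\square$

**Lemma 3 (narrow paths).** *In the ring ansatz, let $h$ meet the light cone $\mathcal L$ of gate $(l,j)$. Then there is an admissible path with $j\in A_l$, $A_L=\operatorname{supp}h$ and all $|A_t|\le k+3$.*

*Proof.* Choose a qubit in $\operatorname{supp}h\cap\mathcal L$. Relabel and reflect the ring so that this qubit is $0$ and $E_L$ pairs it with $1$. We work on the integers and reduce modulo $n$ at the end. This reduction is a union of translates, so it preserves admissibility.

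Let $s=L-t$ count steps backward. Step $s\to s+1$ uses the pairs $(s,s+1)$ and $(s-2,s-1)$, among others. Causality gives a representative of $j$ with either $0\le j\le L-l$ or $-(L-l-1)\le j<0$.

In the first case, put

$$G_s=\{s-2,s-1,s\}\cap[0,\infty)\qquad(0\le s\le j),$$

and keep $G_s$ constant afterwards. The pair $(s,s+1)$ makes the move $10\to11$. The pair $(s-2,s-1)$ is empty or retains the qubit $s-1$. Hence the path is admissible, and $j\in G_{L-l}$.

In the second case, stay at $\{0\}$ for one step and then use the mirror image of this path. In both cases, $A_{L-s}=\operatorname{supp}h\cup G_s$ has the required properties. $\square$
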